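# Valence-Bond Entanglement of Critical Anyon Chains and Dimerized Potts Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of the valence bonds leaving a long block in the ground state of the quantum $Q$-state Potts chain, for every quantum dimension $d=\sqrt Q\ge1$ other than $2$. For $1\le d<2$, a range containing all the $su(2)_k$ anyon chains, we prove the logarithmic law and the generating-function exponent predicted by Jacobsen and Saleur, together with a central limit theorem. For $d>2$ we find the limiting distribution in closed form. In that case the valence-bond entanglement entropy saturates at exactly $\sqrt{(d+2)/(d-2)}$.

## 1. Introduction

A singlet ground state can be written as a superposition of pairings of its particles. Counting the pairs which straddle the ends of a block gives a geometric measure of entanglement [1], and this count is directly accessible to Sandvik's valence-bond Monte Carlo method [2].

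Tran and Bonesteel [3] extended that method to arbitrary quantum dimension $d$, and hence to chains of non-Abelian anyons [4]. Their simulations for $d=\sqrt2$ and $d=2$ support a logarithmic law for the entropy due to Jacobsen and Saleur [5]. That law was obtained by replacing the lattice model with a free boson obeying Neumann boundary conditions. Scaling limits of the underlying two-dimensional models have since been established in the plane and for standard boundary conditions [6,7]. The valence-bond weights, however, correspond to a boundary on which strands have weight $1$ instead of $d$. To our knowledge the law has remained unproved for the anyon chains, and no formula has been proposed for $d>2$.

Here we prove the law for $1\le d<2$ and solve the case $d>2$. Both results come from combining two reflection symmetries, one of the loop model and one of the six-vertex model. For $d<2$ a Lee–Yang theorem then fixes the exponent up to a single constant, which we read off from the bulk theorem of [7]. No boundary field theory is assumed, and the solution for $d>2$ does not use [7].

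## 2. Hilbert space and models

Place an even number $N$ of sites on a circle, and let $|\alpha\rangle$ run over their non-crossing pairings. As in the Monte Carlo method, we treat these states as linearly independent. The operator $U_i$ multiplies $|\alpha\rangle$ by $d$ if sites $i$ and $i+1$ are paired. Otherwise it pairs them with each other and joins their former partners. The Hamiltonian is $H=-d^{-1}\sum_iU_i$.

By the Perron–Frobenius theorem the ground state is $\sum_\alpha w(\alpha)|\alpha\rangle$ with $w>0$. We normalize $\sum_\alpha w(\alpha)=1$ and write $\langle\cdot\rangle$ for the average with respect to $w$, which is the average sampled in [3].

Let $n_L$ be the number of bonds with exactly one end in a block of $L\le N/2$ sites. The valence-bond entanglement entropy is $S(L)=\langle n_L\rangle$. If $P(l)$ is the mean fraction of bonds of length $l\le N/2$, rotation invariance gives

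$$S(L)=\sum_l P(l)\min(l,L).\tag{1}$$

## 3. Loop representation

### 3.1 Tiles, strands and arrows

A *domain* is either a square made of unit tiles, or a cylinder of $N\times M$ tiles whose upper end is closed by nearest-neighbor caps. Both are topological discs, and we call their boundary the *rim*. Color the vertices alternately black and white, and call the midpoints of tile edges *ports*.

Each tile contains either its black or its white diagonal, together with two quarter circles joining its ports without crossing that diagonal. The quarter circles form *strands*, which are closed *loops* or *arcs* ending on the rim. Strands separate the clusters of black diagonals from those of white diagonals. We give a configuration probability proportional to $d^{\#\text{loops}}$ and denote expectation by $\mathsf E$.

On the cylinder, the law of the pairing formed by the arcs tends to $w$ as $M\to\infty$. Indeed, the row transfer matrix commutes with $H$ by the Yang–Baxter equation [5,8], so $w$ is its positive eigenvector. It is primitive because it dominates, entry by entry, the product of a rotation with $1+\sum_iU_i$.

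The number of loops equals the number of clusters not touching the rim. Given all other tiles, the odds of black against white at a tile are therefore

$$\begin{cases}d&\text{if its black vertices are already connected,}\\ 1&\text{if they are not, but both are connected to the rim,}\\ 1/d&\text{otherwise.}\end{cases}\tag{2}$$

The same rule holds with the colors exchanged. This is the critical random-cluster model with a modified boundary-cluster weight, of the type studied by Glazman and Peled [9]. For $d\ge1$ the odds increase with the black configuration. Hence the FKG inequality and monotone couplings are available, and every conditional law lies between the free and wired random-cluster laws [10].

A *barrier* is a circuit, or a rim-to-rim path, of diagonals of one color. No strand crosses it, so the law inside a given barrier does not depend on the outside.

We also use the correspondence of Baxter, Kelland and Wu [11]. Write $d=2\cos\gamma$, orient every strand, and give a strand with total left turning $\tau$ the weight $e^{i\gamma\tau/2\pi}$. Summing over the diagonals produces the six-vertex model with free boundary arrows and weights $(1,1,2\cos(\gamma/2))$.

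Let the height $h$ increase by one from the right of each strand to its left. Put charges $\theta_j$ with $\sum_j\theta_j=0$ at vertices $v_j$ of a square domain. The six-vertex partition function with $e^{i\sum_j\theta_jh(v_j)}$ inserted is

$$Z(\theta)=\sum_{\text{configurations}}\ \prod_{\text{strands}}2\cos\Big(\frac{\gamma\tau}{2\pi}+\Theta\Big),\tag{3}$$

where $\Theta$ is the total charge to the left of the strand. Reversing all arrows gives

$$Z(\theta)=Z(-\theta).\tag{4}$$

### 3.2 Estimates for the critical models

In this subsection $1\le d<2$, so $0<\gamma\le\pi/3$. Distances are in the sup norm, and constants $c,C>0$ may depend on $d$. We write $B_r(v)$ for the part of the domain within distance $r$ of $v$.

Duminil-Copin, Manolescu and Tassion proved that, for $1\le Q<4$, the crossing probability of a quad lies in $[c,1-c]$ under every boundary condition, provided its extremal distance is bounded above and below [12, Theorem 1.2]. This applies to tile rectangles of bounded aspect ratio, since the last layers of tiles can be crossed at bounded cost. By (2) it holds in our model, even for rectangles touching the rim. By FKG, an annulus or half-annulus $B_{2r}\setminus B_r$ then contains a barrier of a prescribed color enclosing $B_r$ with probability at least $c$, given all other tiles.

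The first two lemmas adapt standard arguments [13,14] to our boundary weight. They hold equally for the critical random-cluster measure $\phi$ on the plane.

**Lemma 1.** *Let $B_{2r}$ be a full box, or a half-box centered on a straight part of the rim. Condition on any two configurations outside it, possibly in different domains. The resulting laws in $B_r$ agree up to a factor $C$. For $\rho\le r$, the laws in $B_\rho$ differ by at most $C(\rho/r)^c$ in total variation.*

*Proof.* Let $\sigma$ be any such conditional law, and let $\sigma_0$ be the one with all outside tiles white. Couple them monotonically while exploring the black clusters of $\sigma$ attached to the outside. If $\sigma$ has a white barrier around $B_r$, the exploration stops before reaching $B_r$. The unexplored tiles then have the same law in both copies, by (2), and we take them equal.

For an event $A$ in $B_r$ this gives
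$$c\,\sigma(A)\le\sigma(A\cap\{\text{white barrier}\})\le\sigma_0(A).$$
Exploring the white clusters of $\sigma_0$ instead gives $c\,\sigma_0(A)\le\sigma(A)$. For the last claim, a white barrier around $B_\rho$ exists except with probability $C(\rho/r)^c$. ∎

**Lemma 2.** *Let $\mathcal R$ be a rectangle in the domain with sides between $r$ and $Ar$. Let $Y$ count the strands which have a piece of diameter at least $r$ in $\mathcal R$. Given any configuration outside $\mathcal R$, we have $\ln\mathsf E\,e^{tY}\le C_A(1+t^2)$ for all real $t$.*

*Proof.* First consider a rectangle of bounded aspect ratio, and explore the black clusters meeting one side, one cluster at a time. After each cluster the unexplored tiles are dominated by the wired law, so a further crossing has probability at most $1-c$. Now $2k$ crossing strands require $k$ distinct black crossing clusters. The number $X$ of crossing strands therefore satisfies $\mathsf E\,e^{cX}\le C$, given the outside.

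Next cut $\mathcal R$ into a grid of cells with sides between $r/m$ and $2r/m$. Consider the $O(m^2)$ rectangles formed by at most three consecutive cells of a row or column. For large $m$, a strand counted by $Y$ traverses at least $cm$ rows or columns. In each of these it crosses one of the rectangles, either horizontally or vertically. Thus $cmY\le\sum X$, where the sum is over rectangles and directions.

The terms split into a bounded number of families supported on disjoint rectangles. Successive conditioning within each family, and Hölder's inequality between families, give $\mathsf E\,e^{cmY}\le e^{Cm^2}$. This proves the claim for $t\le cr$. For larger $t$ it follows from the deterministic bound $Y\le Cr$. ∎

Lemma 2 also applies to full, half and quarter annuli of bounded ratio, which are unions of at most four overlapping rectangles.

Let $D_r=[0,15r]^2$, with marked vertices $v_1=(5r,0)$, $v_2=(10r,0)$ and $v_0=(5r,5r)$. We use three counts:

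- $a_r(v)$ is the number of arcs in $B_r(v)$ passing over the rim vertex $v$;
- $\ell_r$ is the number of loops in $B_r(v_0)$ surrounding $v_0$;
- $k_r$ is the number of arcs of diameter less than $r$ joining different sides of $D_r$.

A strand which surrounds a point and reaches distance $\rho$ from it has a piece of diameter $\rho/2$ in the annulus $B_{2\rho}\setminus B_{\rho/2}$ about that point. Apply Lemma 2 to dyadic annuli, treating even and odd scales separately. This gives

$$\ln\mathsf E\,e^{tX}\le C(1+t^2)\ln r,\qquad X=a_r(v),\ \ell_r,\ k_r.\tag{5}$$

The left side is convex in $t$ and vanishes at $0$. Every sequence $r\to\infty$ therefore has a subsequence along which $\ln\mathsf E\,e^{tX}/\ln r$, computed in $D_r$, converges for these three counts. Call the limits $F(t)$, $K(t)$ and $J(t)$. They are finite and convex, and by Lemma 1 the function $F$ is the same for $v_1$ and $v_2$.

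Along this subsequence, with $Y$ as in Lemma 2,

$$\frac{\ln\mathsf E\,e^{t_1a_r(v_1)+t_2a_r(v_2)+t_0\ell_r+t_3k_r+O(Y)}}{\ln r}\longrightarrow F(t_1)+F(t_2)+K(t_0)+J(t_3).\tag{6}$$

Without the term $O(Y)$ this follows from Lemma 1, because the boxes $B_{2r}(v_j)$ are disjoint and avoid the tiles determining $k_r$. The term $O(Y)$ is absorbed, in both directions, by Hölder's inequality with exponent tending to one. Here we use Lemma 2 and the continuity of $F$, $K$ and $J$.

We next state the bulk input. The loops of $\phi$ converge in law to the nested whole-plane $\mathrm{CLE}_\kappa$ with $\kappa=4\pi/(\pi-\gamma)$, macroscopic loops being matched one-to-one in uniform spherical distance [7, main theorem, part (ii)]. This ensemble is scale invariant. The logarithms of the conformal radii of its loops around a point form a stationary renewal process [15], of intensity

$$\nu=\frac{(\kappa/4-1)\cot\big(\pi(1-4/\kappa)\big)}{\pi}=\frac{\gamma\cot\gamma}{\pi(\pi-\gamma)}.\tag{7}$$

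**Lemma 3.** *$K$ is differentiable at $0$, and $K'(0)=\nu$.*

*Proof.* Let $\xi_k$ count the loops around $v_0$ contained in $B_{2^k}$ but not in $B_{2^{k-1}}$. In the CLE, the logarithmic outer radii and conformal radii are jointly stationary, so they have the same intensity. Almost surely no loop passes through the center or has a prescribed outer radius. Lemma 2 supplies uniform integrability, and hence $\phi[\xi_k]\to\nu\ln2$.

Fix a large power of two $R$. Let $X_j$ count the loops around $v_0$ inside $B_{R^j}\setminus B_{R^{j-1}}$. Let $Y_j$ be the count of Lemma 2 in $B_{2R^{j-1}}\setminus B_{R^{j-1}/2}$, which bounds the number of loops around $v_0$ meeting $\partial B_{R^{j-1}}$. Apart from a bounded number of scales,
$$\sum_jX_j\le\ell_r\le\sum_j(X_j+Y_j).$$

By Lemmas 1 and 2, the mean of $\xi_k$ given the outside of $B_{R^j}$ differs from $\phi[\xi_k]$ by at most $C(2^k/R^j)^c$. For large $j$ the conditional mean of $X_j$ is thus $\nu\ln R+O(1)$, with an error bound independent of $R$. For small $|t|$ the conditional moments then satisfy
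$$\ln\mathsf E\,e^{tX_j}\le t\nu\ln R+C|t|+C_Rt^2,\qquad \ln\mathsf E\,e^{|t|Y_j}\le C|t|.$$
Successive conditioning and the Cauchy–Schwarz inequality give $K(t)\le\nu t+C|t|/\ln R+C_Rt^2$. Letting $t\to0^\pm$ and then $R\to\infty$, we obtain $K'(0^+)\le\nu\le K'(0^-)$. Convexity forces equality. ∎

### 3.3 A Lee–Yang property

The last ingredient is a lattice version of the theorems of Asano and of Suzuki and Fisher [16].

**Lemma 4.** *Consider the six-vertex model on a square domain, with weights $(1,1,\omega)$ and $0<\omega\le2$. Give each outgoing arrow at a rim port $p$ an extra weight $z_p$. The partition function is nonzero whenever all the $z_p$ lie in an open half-plane bounded by a line through $0$.*

*Proof.* By homogeneity we may take the right half-plane. For one tile the partition function is
$$q(z)=(z_1+z_3)(z_2+z_4)+\omega(z_1z_3+z_2z_4).$$
Its Hessian has eigenvalues $\omega+2,\ \omega-2,\ -\omega,\ -\omega$, of which only one is positive. Suppose $q(x+iy)=0$ with all $x_p>0$. Then $q(y)=q(x)>0$, and $x$ and $y$ are $q$-orthogonal. They would span a positive definite plane, which is impossible.

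Now take the product over all tiles and glue the ports in pairs. Exactly one of two glued ports is outgoing. Gluing therefore amounts to setting their variables equal, differentiating once, and evaluating at $0$. By the Gauss–Lucas and Hurwitz theorems, these operations preserve the absence of zeros in a product of right half-planes, unless the result vanishes identically [17]. It does not vanish identically, because the weights are positive. ∎

## 4. Results

### 4.1 Critical chains

For real $t$, define $u\in[0,\pi/2)\cup i(0,\infty)$ and $\Lambda(t)$ by

$$\cos u=e^t\cos\frac\gamma2,\qquad \Lambda(t)=\frac{\gamma^2-4u^2}{2\pi(\pi-\gamma)}.\tag{8}$$

This is the exponent predicted in [5].

**Theorem 1.** *Let $d=2\cos\gamma\in[1,2)$. As $L\to\infty$, uniformly in $N\ge2L$,*
$$\langle e^{tn_L}\rangle=L^{\Lambda(t)+o(1)}\qquad\text{for every real }t.$$
*Moreover,*
$$S(L)\sim c_1\ln L,\qquad \sum_{l\le L}lP(l)\sim c_1\ln L,\qquad \operatorname{Var}n_L\sim c_2\ln L,$$
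*where*
$$c_1=\frac{2\gamma\cot(\gamma/2)}{\pi(\pi-\gamma)},\qquad c_2=c_1\,\frac{\gamma-\sin\gamma}{\gamma\sin^2(\gamma/2)}.$$
*The variable $(n_L-S(L))/\sqrt{c_2\ln L}$ converges in law to a standard Gaussian.*

*Proof.* We work along a subsequence as in (6) and show that $F=\Lambda/2$. The limit then holds along the full sequence. For $|u|<\pi/2$ put
$$x(u)=\frac{\cos u}{\cos(\gamma/2)},\qquad f(u)=F(\ln x(u)).$$
The function $f$ is even. This is the first reflection symmetry.

*The second reflection.* In $D_r$, put charges $\theta_1$, $\theta_2$ and $\theta_0=-\theta_1-\theta_2$ at $v_1$, $v_2$ and $v_0$. Assume $|\theta_1|,|\theta_2|<(\pi-\gamma)/2$ and $|\theta_0|<\pi/2-\gamma$. Arcs turn by at most $\pi$ in absolute value, so every factor in (3) is positive.

Among strands of diameter less than $r$:

- an arc over $v_j$, $j=1,2$, has weight $2\cos(\gamma/2+\theta_j)$;
- a loop around $v_0$ has weight $2\cos(\gamma+\theta_0)$;
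- an arc joining two different sides has weight $2\cos(\gamma/4)$;
- every other arc has weight $2\cos(\gamma/2)$, and every other loop has weight $d$.

The total number of arcs is fixed. Hence $Z(\theta)$ is an expectation of the form (6), times a factor independent of $\theta$. In (4) this factor and the term $J$ cancel, leaving

$$\varphi(\theta_1)+\varphi(\theta_2)=\chi(\theta_1+\theta_2),\tag{9}$$

where
$$\varphi(\theta)=f(\tfrac\gamma2+\theta)-f(\tfrac\gamma2-\theta),\qquad \chi(\theta)=K\Big(\ln\frac{\cos(\gamma+\theta)}{\cos\gamma}\Big)-K\Big(\ln\frac{\cos(\gamma-\theta)}{\cos\gamma}\Big).$$

Since $\varphi$ is odd, (9) says that $\varphi(\theta+\varepsilon)-\varphi(\theta)=\chi(\varepsilon)$ for small $\varepsilon$. By Lemma 3, $\chi'(0)=-2b$ with
$$b=\nu\tan\gamma=\frac{\gamma}{\pi(\pi-\gamma)}.$$
Thus $\varphi(\theta)=-2b\theta$. The even function $g(u)=f(u)+bu^2/\gamma$ consequently satisfies

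$$g(\tfrac\gamma2+\theta)=g(\tfrac\gamma2-\theta),\qquad|\theta|<\tfrac{\pi-\gamma}2.\tag{10}$$

*Analyticity.* Let $I$ be the set of rim ports between $v_1$ and $v_2$, and let $n_I$ count the arcs with exactly one end in $I$. Then $n_I=a_r(v_1)+a_r(v_2)+O(Y)$.

In Lemma 4 take $z_p=e^{2i\beta_p}$, with $\beta_p=u$ on $I$. At every other port take $\beta_p=\gamma/2-j\gamma/4$, where $j\in\{0,\dots,4\}$ is the number of corners of the square passed in going counterclockwise from $I$ to $p$.

An arc from $p$ to $p'$ turns by $\tau=-\pi+j\pi/2$, where $j$ is now the number of corners passed in going counterclockwise from $p$ to $p'$. Its two orientations together contribute
$$e^{i(\beta_p+\beta_{p'})}\,2\cos\Big(\frac{\gamma\tau}{2\pi}+\beta_{p'}-\beta_p\Big).$$
The cosine is $\cos u$ if exactly one end lies in $I$, and $\cos(\gamma/2)$ otherwise. The product of the prefactors does not depend on the configuration. Lemma 4 therefore shows that
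$$G_r(u)=\mathsf E\,x(u)^{n_I}\ne0\qquad\text{in the strip }\Sigma=\{|\operatorname{Re}u|<(\pi-\gamma)/2\}.$$

Take the analytic logarithm which vanishes at $\gamma/2$. By (5) and Lemma 2, the functions $\ln G_r(u)/\ln r$ have real part at most $C(1+|u|^2)$, so they form a normal family. By (6) they converge to $2f$ at real points of $\Sigma$. By Vitali's theorem they converge locally uniformly on $\Sigma$. Thus $g$ extends analytically to $\Sigma$, with $\operatorname{Re}g\le C(1+|u|^2)$.

*Rigidity.* Evenness and (10) give $g(u)=g(u-\gamma)$ near $u=\gamma/2$. The strip has width $\pi-\gamma>\gamma$, so $g$ extends to an entire function of period $\gamma$ obeying a bound of the same form. By the Borel–Carathéodory inequality this function is a polynomial. Being periodic, it is constant. Since $f(\gamma/2)=0$,
$$f(u)=\frac b\gamma\Big(\frac{\gamma^2}4-u^2\Big)\qquad\text{on }\Sigma.$$
Equation (10) extends this formula to all real $u\in[0,\pi/2)$. For imaginary $u$ we have $x(u)>0$, and (6) identifies the analytic limit with $2F(\ln x(u))$. Therefore $F=\Lambda/2$ on the whole real line.

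*Return to the chain.* On the cylinder take $r=\lfloor L/5\rfloor$, and let $v_1,v_2$ be the ends of the block. Then $n_L=a_r(v_1)+a_r(v_2)+O(Y)$, where $Y$ refers to the rectangle $[-r,L+r]\times[0,r]$. Lemmas 1 and 2 are uniform in $N$ and $M$, so the proof of (6) gives $\ln\langle e^{tn_L}\rangle/\ln L\to\Lambda(t)$. Convexity then gives $S(L)/\ln L\to\Lambda'(0)=c_1$.

By (1),
$$0\le S(L)-\sum_{l\le L}lP(l)=L\sum_{l>L}P(l)\le2\big[S(L)-S(\lfloor L/2\rfloor)\big]=o(\ln L).$$

Finally, in the square, $\ln\mathsf E\,e^{tn_I}/\ln r\to\Lambda(t)$ uniformly in a complex neighborhood of $0$. The $k$-th cumulant of $n_I$ is therefore $(\Lambda^{(k)}(0)+o(1))\ln r$. Since $\Lambda''(0)=c_2>0$, this gives the variance and the central limit theorem for $n_I$.

To transfer them, take $\rho=r/(\ln r)^A$ with $A$ large. By Lemma 1 the square and the cylinder can be coupled to agree in both boxes $B_\rho(v_j)$, except with probability $(\ln r)^{-4}$. By Lemma 2, each of $n_I$ and $n_L$ differs from its own $a_\rho(v_1)+a_\rho(v_2)$ by $O(\ln\ln r)$ in root mean square, and has fourth moment $O(\ln^4r)$. Hence $\|n_L-n_I\|_2=O(\ln\ln r)=o(\sqrt{\ln L})$, which completes the proof. ∎

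The statement about $P(l)$ is the inverse-square law observed in [3], in integrated form and with its exact amplitude. For Ising anyons $c_1=2(1+\sqrt2)/(3\pi)$, and for Fibonacci anyons $c_1=\cot(\pi/10)/(2\pi)$.

### 4.2 Dimerized chains

Now let $d=2\cosh\lambda$ with $\lambda>0$. For $\epsilon\in\{0,1\}$ and complex $x$, define

$$\vartheta_\epsilon(u)=\sum_{m\in2\mathbb Z+\epsilon}e^{-\lambda m^2/2+mu},\qquad f_\epsilon(x)=\frac{\vartheta_\epsilon(u)}{\vartheta_\epsilon(\lambda/2)},\qquad \cosh u=x\cosh\frac\lambda2.\tag{11}$$

**Theorem 2.** *For $d>2$, the law of $n_L$ and the distribution $P(l)$ converge as $N\to\infty$. In this limit,*
$$\langle x^{n_L}\rangle\longrightarrow\begin{cases}f_0(x)f_1(x),&L\to\infty\text{ through odd values},\\[2pt] \tfrac12\big(f_0(x)^2+f_1(x)^2\big),&L\to\infty\text{ through even values},\end{cases}$$
*and*
$$\lim_{L\to\infty}S(L)=\sum_l lP(l)=\sqrt{\frac{d+2}{d-2}}.$$

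The proof shows that the height at a rim vertex is a discrete Gaussian. The corresponding statement at a bulk vertex was recently obtained from the same coupling of loops and arrows in [18]. The drift argument below follows Ray and Spinka [19].

We first identify the infinite chain. On the half-plane, let $\mu_\bullet$ and $\mu_\circ$ be the limits of the laws in $B_r(0)$ with all outside tiles black or white, respectively. By the usual monotonicity argument [10, Chapter 4], these limits exist and are invariant and mixing under even shifts. They are also the limits of the laws inside any receding sequence of black or white barriers. A unit shift of the strands exchanges them. Put $\mu=\frac12(\mu_\bullet+\mu_\circ)$.

**Lemma 5.** *Let $\mu'$ be a shift-invariant law on half-plane strand configurations, in which each state of a tile has conditional probability bounded below. Suppose that, given a barrier and its outside, the inside has law proportional to $d^{\#\mathrm{loops}}$. Then all strands are almost surely finite, and $\mu'=\mu$.*

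*Proof.* Suppose that a rim port starts an infinite strand with probability $\delta>0$. On each such strand mark the first port at height $y$, if there is one. At most $2y$ strands can leave $[0,n]\times[0,y]$ through its vertical sides, so its top carries at least $\delta n-2y$ marks on average. Letting $n\to\infty$, a given port at height $y$ is marked with probability at least $\delta$. Among $m=\lceil2/\delta\rceil$ consecutive ports, at least two are then marked with probability at least $1/m$.

Average over vertical shifts and take a subsequential limit. The result is a translation-invariant, finite-energy percolation on the plane which has two distinct doubly infinite strands with positive probability. Two such strands give at least three infinite clusters, of which two have the same color. This contradicts the Burton–Keane uniqueness theorem [20], so $\delta=0$. Any other infinite strand could be joined to the rim by changing finitely many tiles. Thus all strands are finite.

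Infinite clusters of both colors would be separated by an infinite strand. One color therefore has only finite clusters, and every $B_r(0)$ is enclosed by a barrier of the other color. Condition on the outermost barrier, of either color, enclosing $B_r(0)$ within $B_R(0)$. Letting $R\to\infty$ and then $r\to\infty$ shows that $\mu'$ is a mixture of $\mu_\bullet$ and $\mu_\circ$. Shift invariance gives $\mu'=\mu$. ∎

*Proof of Theorem 2.* Every subsequential limit of the cylinder laws satisfies the hypotheses of Lemma 5, so these laws converge to $\mu$. Because the strands of $\mu$ are finite, the law of $n_L$ and the distribution $P(l)$ converge too, with no loss of mass.

Lemma 5 also applies to limits of the loop model (3) with $i\gamma=\lambda$ and no charges, viewed from a uniformly chosen vertex in the middle third of the bottom of a large square. Its weights are positive, and its oriented version is invariant under arrow reversal.

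Accordingly, sample from $\mu$ and orient the strands independently. Each loop is counterclockwise with probability $e^\lambda/(2\cosh\lambda)$, and each arc with probability $e^{\lambda/2}/(2\cosh(\lambda/2))$. The law of the arrows is a limit of the laws in squares, so it is invariant under reversal.

*Only finitely many arcs pass over the origin.* If there are finitely many, the vertices outside all strands form an infinite cluster. It contains barriers around every box, and $h$ is constant on it.

If there are infinitely many, consider the clusters lying between consecutive ones. Each contains a barrier, and their heights form a random walk with drift $-\tanh(\lambda/2)$. There is then an infinite path of vertices, with consecutive vertices in a common tile, along which $h\to-\infty$.

In both cases the barriers exclude a path along which $h\to+\infty$. By reversal, a path with $h\to-\infty$ also has probability zero. So the second case does not occur.

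*The two reflections.* Set $h=0$ on the infinite cluster. Let $n^{(j)}$ be the number of arcs over the rim vertex $j$, let $h_j$ be its height, and let $p$ be the law of $h_0$. Given the strands, $h_0$ is a sum of $n^{(0)}$ independent signs, each with odds $e^\lambda$ of being positive. This gives the first reflection,

$$p(m)=e^{\lambda m}p(-m).\tag{12}$$

By the ergodic theorem, the empirical distribution of the $h_j$ is $p$ under both $\mu_\bullet$ and $\mu_\circ$. Thus $h$ can be recovered from the arrows, as the unique height function with this empirical distribution. Applying the same rule to the reversed arrows yields a function $k-h$ with the same law as $h$. The integer $k$ is deterministic, since $p$ has at most one center of symmetry. This gives the second reflection,

$$p(m)=p(k-m).\tag{13}$$

Because $k-h$ has the law of $h$, the set $\{h=k\}$ contains an infinite diagonal path. This path meets a barrier of height $0$ at a vertex, or crosses it inside a tile. Hence $|k|\le1$.

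Equations (12) and (13) give $p(m+k)=e^{-\lambda m}p(m)$. If $k=0$, then $p$ is concentrated at $0$, contradicting $|h_1-h_0|=1$. If $k=-1$, then $p$ is unbounded. So $k=1$, and

$$p(m)\propto e^{-\lambda m(m-1)/2}.\tag{14}$$

*The bond count.* For real $t$, with $x=\cosh(t+\lambda/2)/\cosh(\lambda/2)$,
$$\mathsf E\big[e^{th_0}\mid n^{(0)}\big]=x^{n^{(0)}}.$$
By (14), $n^{(0)}$ has all exponential moments. It has the same parity as $h_0$, so its generating function given parity $\epsilon$ is $f_\epsilon$. This extends to complex $x$ by analyticity. Also $\mathsf E\,h_0=\frac12$, which gives $\mathsf E\,n^{(0)}=\frac12\coth(\lambda/2)$.

By ergodicity the infinite cluster has a fixed color under $\mu_\bullet$, and the opposite color under $\mu_\circ$. In each state the parity of $n^{(j)}$ is therefore deterministic and alternates with $j$, and the two states have opposite parities.

We always have $n_L\le n^{(0)}+n^{(L)}$, which gives uniform integrability of $x^{n_L}$. Equality holds unless one arc passes over both vertices, and the probability of this tends to zero. By mixing, $n^{(0)}$ and $n^{(L)}$ become independent in each state. This proves the formula for $\langle x^{n_L}\rangle$, and shows that
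$$S(L)\to\coth\frac\lambda2=\sqrt{\frac{d+2}{d-2}}.$$
The mean bond length follows from (1) by monotone convergence. ∎

For example, at $d=3$, which describes the spin-1 biquadratic chain, the saturated entropy and the mean bond length both equal $\sqrt5$.

## 5. Conclusions

For every $su(2)_k$ anyon chain, the logarithmic law tested in [3] holds with the coefficient predicted in [5]. So does the exponent of the generating function, at every positive fugacity. For $d>2$ the same two reflections give the entire limiting distribution and an algebraic value for the saturated entropy.

The argument leaves out the Heisenberg point $d=2$, where the two reflections coincide. It also establishes the inverse-square law only in integrated form, and does not give pointwise asymptotics of $P(l)$.
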